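\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Y}{{\mathcal Y}}

\begin{document}

\begin{center}
{\LARGE\bf Massive Probes of Black Holes in String Theory:\\[2mm] Separability and Its Obstruction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The general rotating black hole in string theory is known to be separable for massless neutral probes. We extend separability to massive probes with arbitrary electric and magnetic charges, provided their mass is given by the black hole potential. This includes every 1/2-BPS particle of $N=8$ supergravity, and hence null geodesics and scalar waves in eleven dimensions with any momentum on the torus. The proof applies to all backgrounds generated from Kerr by three-dimensional duality, in any theory with a symmetric target space. For neutral probes of constant mass we prove the opposite. A regular asymptotically flat rotating black hole in this family has no irreducible Killing tensor of any rank, unless its conformal factor $\Delta$ is a perfect square. In particular there is none for four charges that are not equal in pairs, or for any charged rotating Kaluza-Klein black hole.
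\end{abstract}

\section{Introduction}

Carter showed that particles and scalar fields of any mass and charge obey separable equations in the Kerr-Newman geometry \cite{Carter}. Rotating black holes in string theory retain only part of this structure. Keeler and Larsen \cite{KL} constructed a conformal Killing tensor for the four-charge, subtracted and Kaluza-Klein black holes, which accounts for the separability of massless neutral probes. They could promote it to an exact Killing tensor when the charges are equal in pairs. They also suggested that the solution generating mechanism might preserve separability.

Chow and Comp\`ere later constructed the general black hole of $N=8$ supergravity and found its conformal Killing tensor from the explicit metric \cite{CC}. As in earlier examples \cite{Chow}, this tensor is exact for a conformally related metric. Massless separability has recently been found for four-charge black holes in gauged supergravity as well \cite{WW}. Two questions remain. The massive particles of string theory carry charges, and their masses depend on the moduli: are their equations separable in the general background? And when the geodesic equation fails to separate in the standard coordinates, is a conserved tensor really absent, or does it merely have another form or a higher rank? We answer both.

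For the first question we write the probe equation in terms of a Killing vector on the target space of the three-dimensional sigma model. This uses the familiar fact that the three-dimensional vector fields are dual to Noether currents \cite{BMG,CC}. A duality transformation can then be moved from the background to the probe, and everything reduces to one computation in Kerr. This proves the suggestion of \cite{KL} for the Kerr seed, and for a much larger class of probes. The closest earlier results concern particular higher-dimensional solutions, for example \cite{CL,HY}, and the action of $O(d,d)$ on Killing tensors \cite{ChL}. It matters that we reduce along time: magnetic Harrison transformations, which use the axial Killing vector, generically destroy exact separability \cite{LYL}.

For the second question we continue a hypothetical Killing tensor to the complex curve where the conformal factor branches. Null geodesics that cross this curve show that a certain quantity is bounded, while those that graze it show that the same quantity diverges. The use of resonances and complex branching to obstruct first integrals goes back to Poincar\'e and was developed by Kozlov, Ziglin, Bolotin and others (see \cite{Kozlov}). For stationary axisymmetric spacetimes, computer algebra has excluded Killing tensors up to a fixed rank for individual metrics \cite{KM,Vollmer}, and differential Galois theory has been applied to a static Zipoy-Voorhees metric \cite{MPS}. Our argument treats all ranks and all charges at once.

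Section \ref{summary} states the results and Section \ref{setting} fixes the notation. Section \ref{charged} treats charged probes and Section \ref{tensors} classifies Killing tensors. Section \ref{examples} applies the classification to the four-charge and Kaluza-Klein black holes.

\section{Summary of Results}\label{summary}

Let $m>0$ and $a$ be the parameters of the Kerr seed. Throughout we write
\begin{equation}
x=r-m,\qquad y=a\cos\theta,\qquad X=x^2-m^2+a^2,\qquad S=a^2-y^2,
\end{equation}
and
\begin{equation}
G=X-S=x^2+y^2-m^2 .
\end{equation}
The conformal factor $\Delta$ is defined by $g_{tt}=-G/\sqrt\Delta$. The conserved momenta are $E=-p_t$ and $L=p_\phi$.

\begin{itemize}
\item {\it Charged probes separate.} Take any background generated from Kerr in one of the theories of Section \ref{setting}. Let a probe have any charge vector $\Gamma$, and the moduli-dependent mass $\mu_\Gamma$ of (\ref{mass}). Then, in a suitable gauge,
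\begin{multline}\label{main}
\sqrt\Delta\left[g^{\mu\nu}(p-\Gamma\cdot A)_\mu(p-\Gamma\cdot A)_\nu+\mu_\Gamma^2\right]\\
=Xp_r^2-\frac{(aL-\alpha)^2}{X}+p_\theta^2+\frac{(L+\nu\cos\theta)^2}{\sin^2\theta}-U ,
\end{multline}
where
\begin{equation}\label{alphaU}
\alpha=\alpha_0+\alpha_1x,\qquad U=u_0(x^2+y^2)+u_1x+u_2y+u_3 .
\end{equation}
The constants $\alpha_i,\nu$ are linear in $(E,\Gamma)$ and the $u_i$ are quadratic. Both the Hamilton-Jacobi and the Klein-Gordon equation separate.

\item {\it Neutral massive probes generically have no hidden conserved tensor.} Take an asymptotically flat member of the family with $0<a\le m$ that is regular in the sense of (\ref{regular}). If $\Delta$ is not the square of a polynomial in $x,y$, then every Killing tensor, of any rank, is a polynomial in $\partial_t$, $\partial_\phi$ and the metric. If $\Delta$ is a square, the Killing tensors invariant under $\partial_t$ and $\partial_\phi$ have exactly one further generator, of rank two.
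\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{|l|ccc|}
\hline
 & massless & any charge, & irreducible\\
 & neutral & mass $\mu_\Gamma$ & Killing tensor\\
\hline\hline
Kerr-Newman, two-charge & \checkmark & \checkmark & rank two\\
other four-charge & \checkmark & \checkmark & none\\
charged Kaluza-Klein & \checkmark & \checkmark & none\\
general $N=4,8$ & \checkmark & \checkmark & iff $\Delta$ is a square\\
\hline
subtracted, or with NUT charge & \checkmark & \checkmark & not studied\\
\hline
\end{tabular}
\caption{A checkmark means that the Hamilton-Jacobi and Klein-Gordon equations separate. The first column and the rank two tensors were known \cite{Carter,KL,CC}.}
\end{table}

The second result concerns conserved quantities that are polynomial in the momenta. We make no claim about other first integrals, or about the Dirac equation.

\section{The Setting}\label{setting}

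We consider gravity coupled to scalars $\Phi$ with target metric $h_\Phi$ and to Abelian vectors,
\begin{equation}
{\cal L}=R-\tfrac12 h_\Phi(\partial\Phi,\partial\Phi)-\tfrac14{\cal N}_{IJ}(\Phi)F^I_{\mu\nu}F^{J\mu\nu}+(\text{axionic terms}).
\end{equation}
The vectors and their duals form a multiplet $A^M$, with symplectic form $\Omega_{MN}$ and the usual positive symplectic matrix $\M_{MN}(\Phi)$. We assign to a probe of charge $\Gamma_M$ the mass
\begin{equation}\label{mass}
\mu_\Gamma^2=\Gamma_M(\M^{-1})^{MN}\Gamma_N .
\end{equation}
For purely electric charges this is $q_I({\cal N}^{-1})^{IJ}q_J$. Up to normalization it is the black hole potential of \cite{FGK}.

Stationary fields are written as
\begin{equation}\label{ansatz}
ds^2=-f(dt+\omega)^2+f^{-1}\gamma,\qquad A^M=Z^M(dt+\omega)+A_3^M .
\end{equation}
We use two standard facts about this reduction \cite{BMG}. The first is that the field equations become those of the three-dimensional metric $\gamma$ coupled to a sigma model with target metric
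\begin{equation}\label{target}
h=\frac{df^2+\vartheta^2}{f^2}-\frac1f\M_{MN}dZ^MdZ^N+h_\Phi,\qquad
\vartheta=d\chi+\tfrac12\Omega_{MN}Z^MdZ^N .
\end{equation}
The one-forms in (\ref{ansatz}) are recovered from
\begin{equation}\label{dual}
d\omega=f^{-2}\star\vartheta,\qquad
\Omega_{MN}(dA_3^M+Z^Md\omega)=f^{-1}\M_{NP}\star dZ^P ,
\end{equation}
where $\star$ refers to $\gamma$.

The second fact defines our class of theories. It includes $N=8$ and $N=4$ supergravity, the STU model and Kaluza-Klein theory. In these theories the target is a symmetric space of a semisimple group $\mathbb G$, with $\mathbb G=E_{8(8)}$ for $N=8$. The Lie algebra decomposes as
\begin{equation}\label{decomp}
\mathfrak g=\mathfrak{sl}_2\oplus\mathfrak g_4\oplus({\bf 2}\otimes{\bf R}).
\end{equation}
Here $\mathfrak{sl}_2$ is the Ehlers algebra, $\mathfrak g_4$ is the four-dimensional duality algebra, which commutes with it, and ${\bf R}$ is the representation of the charges. The summands are orthogonal for the invariant form $\langle\,,\rangle$ that defines $h$. Each is preserved by the involution $\tau$ associated with the flat vacuum.

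The Ehlers orbit of the flat vacuum is the hyperbolic plane $Z=0$, $\Phi={\rm const}$. We represent it as $n_0^2-n_1^2-n_2^2=1$, with $1/f=n_0+n_1$ and $\chi/f=n_2$. The Kerr solution lies in this plane:
\begin{equation}\label{kerr}
\gamma=G\Big(\frac{dr^2}{X}+d\theta^2\Big)+X\sin^2\theta\,d\phi^2,\qquad
n=\Big(1+\frac{2m^2}{G},\ \frac{2mx}{G},\ \frac{2my}{G}\Big).
\end{equation}

A background is {\it generated from Kerr} if it has the same $\gamma$ and its scalars are the image of (\ref{kerr}) under an element of $\mathbb G$. Kerr-Taub-NUT is an Ehlers image of Kerr, so this family contains the general solution of \cite{CC}, and with it the four-charge and Kaluza-Klein black holes. It also contains the subtracted geometries \cite{CGS}.

\section{Killing Vectors of the Target and Charged Probes}\label{charged}

We compute in the region where $G$ and $f$ are positive. The final identities are analytic, so they extend through the ergosurface.

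\subsection{A Covariant Form of the Probe Equations}

Given $E$ and $\Gamma_M=\Omega_{MN}\xi^N$, consider the Killing vector of (\ref{target})
\begin{equation}
k=\left(E-\tfrac12\Omega_{MN}\xi^MZ^N\right)\partial_\chi+\xi^M\frac{\partial}{\partial Z^M}.
\end{equation}
It has $\vartheta(k)=E+\Gamma\cdot Z$. Since $\M$ is symplectic, $\xi\M\xi=\mu_\Gamma^2$. The norm of $k$ and its dual one-form are therefore
\begin{equation}\label{norm}
h(k,k)=\frac{(E+\Gamma\cdot Z)^2}{f^2}-\frac{\mu_\Gamma^2}{f},\qquad
k^\flat=\frac{E+\Gamma\cdot Z}{f^2}\,\vartheta-\frac1f\,\xi\M\,dZ .
\end{equation}
Pulling $k^\flat$ back to three-dimensional space and using (\ref{dual}) gives
\begin{equation}\label{B}
\star k^\flat=dB,\qquad B=E\omega-\Gamma\cdot A_3 .
\end{equation}

The inverse of (\ref{ansatz}) is $-f^{-1}\partial_t^2+f\gamma^{ij}(\partial_i-\omega_i\partial_t)(\partial_j-\omega_j\partial_t)$. It follows that
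\begin{equation}\label{covHJ}
f^{-1}\left[(p-\Gamma\cdot A)^2+\mu_\Gamma^2\right]=\gamma^{ij}(p+B)_i(p+B)_j-h(k,k).
\end{equation}
Because $\sqrt{-g}=f^{-1}\sqrt\gamma$, the same holds for the wave operator on modes proportional to $e^{-iEt}$:
\begin{equation}\label{covKG}
f^{-1}\left[(\nabla-i\Gamma\cdot A)^2-\mu_\Gamma^2\right]=(\nabla_\gamma+iB)^2+h(k,k).
\end{equation}

The right hand sides involve only $\gamma$ and the pullbacks of $k^\flat$ and $h(k,k)$. They are unchanged if an isometry of the target acts on both the solution and $k$. We may therefore return the background to Kerr, at the price of replacing $k$ by another element of $\mathfrak g$. It remains to evaluate (\ref{covHJ}) in Kerr for {\it every} Killing vector of the target.

\subsection{Restriction to the Kerr Seed}

Let $k$ correspond to $q\in\mathfrak g$. At the point of the hyperbolic plane reached by $g\in SL(2)$, it is represented by $\frac12(1-\tau){\rm Ad}_{g^{-1}}q$. This operation preserves the three summands in (\ref{decomp}). They thus give mutually orthogonal parts of $k$, and only the first part is tangent to the plane. Using $\tau(g)=(g^T)^{-1}$, the squared norm of each part is
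\begin{equation}
\tfrac12\langle q,q\rangle-\tfrac12\langle q,{\rm Ad}_{gg^T}\,\tau q\rangle .
\end{equation}
The entries of $gg^T$ are linear in $n$. Hence the singlets $\mathfrak g_4$ contribute a constant and the doublets contribute a linear function of $n$. The normal part of $k$ has
\begin{equation}\label{normal}
h(k_\perp,k_\perp)=c+c_0n_0+c_1n_1+c_2n_2 ,
\end{equation}
and it does not contribute to the pullback of $k^\flat$.

The tangential part is a Killing vector of the hyperbolic plane. With $j_{ab}=n_adn_b-n_bdn_a$ and three constants $s_a$, it obeys
\begin{equation}\label{tangent}
k_\parallel^\flat=s_0j_{12}+s_1j_{02}+s_2j_{10},\qquad
h(k_\parallel,k_\parallel)=\Big(\sum_as_an_a\Big)^2-s_0^2+s_1^2+s_2^2 .
\end{equation}
For $B=b\,d\phi$, the equation $dB=\star j$ reads $a\,\partial_yb=Xj_x$ and $a\,\partial_xb=-Sj_y$. The three currents and their potentials are
\begin{align}
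j_{12}&=\frac{4m^2}{G^2}\,(x\,dy-y\,dx), & b&=\frac{2m^2S}{aG},\notag\\
j_{02}&=\frac{2m}{G^2}\left[(x^2-y^2+m^2)dy-2xy\,dx\right], & b&=\frac{2mxS}{aG},\\
j_{10}&=\frac{2m}{G^2}\left[(x^2-y^2-m^2)dx+2xy\,dy\right], & b&=\frac{2myX}{aG}.\notag
\end{align}
Additive constants in $b$ only shift $L$, and we choose the gauge in which they vanish. Define $\alpha=2m(ms_0+s_1x)$ and $\nu=2ms_2$. Then
\begin{equation}\label{bsol}
b=\frac{S\alpha+\nu yX}{aG},\qquad \sum_as_an_a=s_0+\frac{\alpha+\nu y}{G}.
\end{equation}

Combining (\ref{normal}), (\ref{tangent}) and (\ref{bsol}), we find
\begin{equation}\label{pot}
G\,h(k,k)=\frac{(\alpha+\nu y)^2}{G}+U,
\end{equation}
with
\begin{equation}
U=(s_1^2+s_2^2+c+c_0)G+2s_0(\alpha+\nu y)+2m(c_0m+c_1x+c_2y).
\end{equation}
This $U$ has the form (\ref{alphaU}). The first term in (\ref{pot}) is not separable, but it also appears in the kinetic energy. For any $u,v$, the relation $G=X-S$ gives
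\begin{equation}
\frac{(Xu-Sv)^2}{GXS}=\frac{u^2}{S}-\frac{v^2}{X}+\frac{(u-v)^2}{G}.
\end{equation}
Taking $u=aL+\nu y$ and $v=aL-\alpha$, we obtain
\begin{equation}\label{kin}
\frac{G(L+b)^2}{X\sin^2\theta}=\frac{(L+\nu\cos\theta)^2}{\sin^2\theta}-\frac{(aL-\alpha)^2}{X}+\frac{(\alpha+\nu y)^2}{G}.
\end{equation}
Now multiply (\ref{covHJ}) by $G$. The poles at $G=0$ in (\ref{pot}) and (\ref{kin}) cancel, and since $G/f=\sqrt\Delta$ the result is (\ref{main}). The element $q$ is linear in $(E,\Gamma)$, which gives the stated dependence of the constants. In terms of $\theta$ the result is regular at $a=0$, so the static case is included.

\subsection{Separability of the Klein-Gordon Equation}

Since $\sqrt\gamma=G\sin\theta$, the same cancellation takes place in (\ref{covKG}). A mode $e^{-iEt+iL\phi}R(r)\Theta(\theta)$ solves the charged, massive wave equation when
\begin{align}
&\left[\partial_rX\partial_r+\frac{(aL-\alpha)^2}{X}+u_0x^2+u_1x+u_3-K\right]R=0,\\
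&\left[\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta-\frac{(L+\nu\cos\theta)^2}{\sin^2\theta}+u_0y^2+u_2y+K\right]\Theta=0 .
\end{align}
The separation constant $K$ generalizes Carter's constant. However many charges the black hole and the probe carry, they enter only through the seven numbers $\alpha_i,\nu,u_i$.

\subsection{BPS Particles and Higher Dimensions}

The mass (\ref{mass}) is realized in string theory. Consider a torus compactification
\begin{equation}
ds_D^2=e^{2\varphi}ds^2+g_{ab}(dz^a+A^a)(dz^b+A^b),\qquad e^{2\varphi}\sqrt{\det g_{ab}}=1 .
\end{equation}
On modes with internal momentum $q_a$,
\begin{equation}
e^{2\varphi}\,\Box_D=(\nabla-iq_aA^a)^2-e^{2\varphi}g^{ab}q_aq_b .
\end{equation}
The Einstein-Hilbert term gives the $A^a$ the kinetic matrix $e^{-2\varphi}g_{ab}$. All other field strengths enter the kinetic terms in combinations $F'+(\text{axions})F^a$. The corresponding block of ${\cal N}^{-1}$ is therefore $e^{2\varphi}g^{ab}$, and the Kaluza-Klein mass equals $\mu_\Gamma$. Thus null geodesics and massless scalar waves separate in every toroidal uplift of these black holes, for arbitrary internal momenta.

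In $N=8$ supergravity the 1/2-BPS charges form one orbit of $E_{7(7)}$ \cite{FG}, and this orbit contains the Kaluza-Klein momenta. Both the BPS mass and (\ref{mass}) are duality invariant, so they agree on the whole orbit. The motion of every 1/2-BPS point probe, such as a wrapped M2 or M5 brane, is therefore separable.

The static four-charge black hole checks the normalization. Let $r_I=r+2m\sinh^2\delta_I$, so that $\Delta=r_0r_1r_2r_3$. A unit charge of the vector labelled $0$ has $\Gamma\cdot Z=m\sinh2\delta_0/r_0$ and $\mu_\Gamma^2=\sqrt\Delta/r_0^2$. At $E=0$, (\ref{norm}) gives
\begin{equation}
G^2h(k,k)=\frac{r_1r_2r_3}{r_0}\left(m^2\sinh^22\delta_0-G\right)=-(r-2m\cosh^2\delta_0)\,r_1r_2r_3 .
\end{equation}
This is a quartic polynomial, as (\ref{pot}) requires. For generic charges, any other multiple of $\mu_\Gamma^2$ would leave a pole at $r_0=0$.

\section{Killing Tensors of Arbitrary Rank}\label{tensors}

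Setting $\Gamma=0$ and $E=1$ in (\ref{bsol}) and (\ref{pot}) determines $\omega$ and $f^{-2}$, and hence the metric. Asymptotic flatness requires $\nu=0$ (no NUT charge) and $u_0=1$. We write $\A$ and $\V$ for the resulting $\alpha$ and $U$. The metric then takes the form used in \cite{KL},
\begin{equation}\label{metric}
ds^2=-\frac GW\Big(dt+\frac{a\sin^2\theta}{G}\A\,d\phi\Big)^2+W\Big(\frac{dr^2}{X}+d\theta^2+\frac XG\sin^2\theta\,d\phi^2\Big),
\end{equation}
where $\A$ is an affine function of $x$ and
\begin{equation}\label{Delta}
W^2=\Delta=\A^2+G\V,\qquad \V=\V_x+\V_y=(x^2+v_1x+v_3)+(y^2+v_2y).
\end{equation}
The subscripts on $\V$ label its two parts. This section uses only (\ref{metric}) and (\ref{Delta}), together with $0<a\le m$ and the regularity conditions
\begin{equation}\label{regular}
\A(r_+)\neq0,\qquad \Delta>0\quad\text{and}\quad \V+\A^2/X>0\quad\text{for } r>r_+ .
\end{equation}
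These say that the horizon has nonzero area, that the exterior is nonsingular, and that the surfaces of constant $t$ are spacelike there.

We identify a Killing tensor with the homogeneous polynomial $F$ in the momenta that it defines. It Poisson commutes with $H=g^{\mu\nu}p_\mu p_\nu$. Killing tensors of a given rank are the parallel sections of a linear connection built from the metric, the curvature and its derivatives \cite{Prolong}. They therefore form a finite-dimensional space, and local ones extend to the simply connected exterior. They also continue holomorphically along any complex path that avoids $XS\Delta=0$.

With $\ell=aL$, equation (\ref{main}) becomes $WH=Xp_x^2+K-\psi$, where
\begin{equation}
K=Sp_y^2+\frac{\ell^2}{S}-E^2\V_y,\qquad \psi(x)=E^2\V_x+\frac{(\ell-E\A)^2}{X}.
\end{equation}
A dot will denote the derivative along the flow of $\frac12WH$, whose parameter we call $\lambda$. On null geodesics $K$ is constant and
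\begin{align}
\dot x^2&=\R\equiv X(\psi-K),\qquad \dot y^2=\Y\equiv S(K+E^2\V_y)-\ell^2,\notag\\
\dot t&=E(\V+\A^2/X)-\ell\A/X. \label{flow}
\end{align}
This flow is holomorphic at $\Delta=0$, although the metric is not.

Until Section \ref{noninv} we consider Killing tensors of the form
\begin{equation}\label{form}
F=F_0+t\,Q(E,L,H),
\end{equation}
with $F_0$ independent of $t,\phi$ and $Q$ a polynomial. The invariant tensors are those with $Q=0$.

\subsection{Restriction to Null Geodesics}\label{null}

We first show that
\begin{equation}\label{divide}
F=P(E,L,K)+H\tilde F,
\end{equation}
where $P$ is a polynomial with constant coefficients and $\tilde F=\tilde F_0+t\tilde Q$ is again of the form (\ref{form}), though not necessarily conserved.

Take $E=1$ and $\ell$ small. The function $\psi$ tends to $+\infty$ at the horizon and at infinity, so it attains a minimum $K_c$ at some $x_c$. At $\ell=0$, (\ref{regular}) gives $K_c+\V_y>0$ for $|y|\le a$. For small $\ell\ne0$ and $K$ near $K_c$, the function $\Y$ is therefore positive between two simple zeros close to $y=\pm a$. The polar motion is periodic, with period $T(K)$ and an angle variable $\eta$, both analytic in $K$.

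On the orbit $x=x_c$, $K=K_c$, the function $F_0$ is periodic while $\dot t>0$. Thus $Q(1,\ell/a,0)=0$ for all small $\ell$. By homogeneity $Q=H\tilde Q$, and so $F_0$ is conserved on null geodesics.

Choose $x_1<x_c<x_2$ with $\psi(x_i)>K_c$. For $K<K_c$ an outgoing orbit runs from $x_1$ to $x_2$ in parameter time $\Lambda(K)=\int dx/\sqrt\R$. This time diverges as $K\uparrow K_c$. The Fourier coefficients of $F_0$ with respect to $\eta$ satisfy
\begin{equation}
F_0^{(j)}(x_1,K)=e^{2\pi ij\Lambda(K)/T(K)}\,F_0^{(j)}(x_2,K),
\end{equation}
and both are analytic at $K_c$. A ratio of nonzero analytic functions that has unit modulus has a limit at $K_c$. For $j\ne0$ the phase has none, so these coefficients vanish identically. Varying $x_1$ and $\ell$, we conclude that $F_0$ is independent of $\eta$ on an open subset of the null cone. Since it is conserved, it is also independent of $x$ there.

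On the null cone we can eliminate $p_x^2$ and $p_y^2$ in favor of $K$, and write
\begin{equation}
F_0=P_0+P_1p_x+P_2p_y+P_3p_xp_y .
\end{equation}
The $P_i$ are polynomials in $E,L,K$ with coefficients analytic in $x,y$. Note that $p_x=\sqrt{(\psi-K)/X}$ is not rational in $K$. Independence of $\eta$ makes $F_0$ even in $p_y$, so $P_2=P_3=0$. For the same reason $P_0$ and $P_1p_x$ are separately independent of $x$ and $y$. If $P_1$ were nonzero, $(P_1p_x)^2$ would be a polynomial in $K$ whose only root of odd multiplicity is $\psi(x)$, and this root moves with $x$. Hence $P_1=0$. Thus $F_0-P_0$ is divisible by $H$, which proves (\ref{divide}).

Next insert (\ref{divide}) into $\{F,H\}=0$ and use $\{K,H\}=-H\{K,W\}/W$. Dividing by $H$ and then restricting to null geodesics gives
\begin{equation}\label{transport}
\dot{\tilde F}_0=-\frac{\partial P}{\partial K}\,\dot y\,\partial_yW-\tilde Q\,\dot t .
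\end{equation}

\subsection{When $\Delta$ Is a Square}

Suppose that $W$ is a polynomial. Then $(W-\A)(W+\A)=G\V$. Since $G$ is irreducible, this happens exactly when
\begin{equation}\label{square}
\V=G\pm2\A,\qquad W=G\pm\A .
\end{equation}
Now $W-y^2$ depends on $x$ alone, and $K-y^2H$ is the known Killing tensor \cite{KL,CC}. By (\ref{divide}), any invariant $F$ differs from $P(E,L,K-y^2H)$ by $H$ times an invariant Killing tensor of lower rank. By induction $E$, $L$, $H$ and $K-y^2H$ generate all invariant Killing tensors.

For the rest of this section we assume that $\Delta$ is not a square.

\subsection{Null Geodesics That Graze the Curve $\Delta=0$}\label{graze}

The terms of highest degree in $\Delta$ are $(x+iy)^2(x-iy)^2$. Its irreducible factors over $\mathbb C$ thus have multiplicity at most two, and at least one is simple. Let $C$ be the curve defined by a simple factor. We may assume that $C$ is not the circle $x^2+y^2=a^2$. Indeed, in that case the complementary factor has leading terms $x^2+y^2$, so it supplies another simple factor.

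The only possible asymptotic directions of $C$ are $y=\pm ix$. In particular neither $x$ nor $y$ is constant on $C$, and we write it locally as $y=y(x)$. Also $\A$ does not vanish identically on $C$. Nor does $G$, since $\A^2=-G\V$ there.

For a suitable sign of $\dot y$, a complex null geodesic is tangent to $C$ when $\Y=y'^2\R$. Explicitly,
\begin{equation}\label{T}
\Y-y'^2\R=DK-(1+y'^2)\ell^2+2\A y'^2\ell E-\left[y'^2(\A^2+X\V_x)-S\V_y\right]E^2 ,
\end{equation}
where $D=S+Xy'^2$. We need two properties of this expression.

\medskip\noindent{\it The function $D$ is not identically zero.} Suppose it is. Differentiation gives $Xy''+xy'-y=0$. If $a<m$, the solutions with $D=0$ are
\begin{equation}
y=b_1x+b_2\sqrt X,\qquad b_1^2-b_2^2=\frac{a^2}{m^2-a^2}.
\end{equation}
The asymptotic slopes $b_1\pm b_2$ lie in $\{i,-i\}$ and have a positive product. So $b_1=0$, $b_2=\pm i$ and $m^2=2a^2$, which gives the excluded circle. If $a=m$, the solutions are $y=b_1x+b_2/x$ with $4b_1b_2=a^2$. These have the forbidden asymptote $x=0$.

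We can therefore write (\ref{T}) as $D(K-K_*)$, with
\begin{equation}
K_*=k_1(x)\,\ell^2-2k_2(x)\,\ell E+k_3(x)\,E^2 .
\end{equation}

\noindent{\it The $k_i$ are not all constant.} Suppose they are. The identity $D=S(1+y'^2)+Gy'^2$ gives
\begin{equation}
\A=k_1S\A+k_2G\qquad\text{on } C .
\end{equation}
Divide by $x^2\A$ and go to infinity along $C$, where $S/x^2\to1$ and $G/x^2\to0$. This gives $k_1=0$. Hence $y'^2=-1$, the curve is a line $x\pm iy={\rm const}$, and $D=-G$. On this line $\A=k_2G$, and $\Delta=0$ gives $\V=-k_2^2G$. Then
\begin{equation}
k_3=\frac{\A^2+X\V-G\V_y}{G}=-k_2^2S-\V_y=(k_2^2-1)y^2-v_2y-k_2^2a^2 ,
\end{equation}
so $k_2=\pm1$. The real polynomials $G-k_2\A$ and $\frac12(G+\V)$ now vanish on the line, and so also on its complex conjugate. Both have leading terms $x^2+y^2$, so they are equal. This is (\ref{square}), contrary to our assumption.

\medskip
Choose a generic point of $C$ and generic complex $E,\ell$, and set $K=K_*$. Then $\partial_xK_*\ne0$. Also $\Y\neq0$, because its $\ell E$ coefficient is $-2Sk_2=-2S\A y'^2/D$. In terms of $z=y-y(x)$, the tangent geodesic satisfies, at the point of contact,
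\begin{equation}\label{contact}
z=\dot z=0,\qquad \dot y\neq0,\qquad
\ddot z=\tfrac12\partial_y\Y-\tfrac12y'\partial_x\R-y''\R=-\frac{D\,\partial_xK_*}{2y'}\neq0 .
\end{equation}
Since $\partial_xK_*\neq0$, the constants $(E,L,K)$ of these grazing geodesics fill an open subset of $\mathbb C^3$.

\subsection{The Obstruction}

Near the chosen point $XSG\neq0$ and $W=z^{1/2}w$, with $w$ holomorphic and nonzero. Continue $F$, and with it $\tilde F_0$, to a small half-neighborhood ${\rm Re}\,z>0$ of this point. Equation (\ref{transport}) continues to hold there.

We claim that $\tilde F_0$ stays bounded, for bounded null momenta, as the point is approached within this region. On the null cone we may write
\begin{equation}
\tilde F_0=\sum_{i=1}^Nf_i(x,y)\,e_i(p),
\end{equation}
where the $e_i$ are the monomials of the appropriate degree that are at most linear in $p_x$. At the chosen point the quadratic form $WH$ has rank at least three, since its $\ell^2$ coefficient is $G/XS\ne0$. Its cone is thus irreducible, and the $e_i$ are linearly independent on every open subset of it. We can therefore select $N$ null momenta $p^{(j)}$, all with $\dot z\ne0$ and $p_x\neq0$, such that $\det e_i(p^{(j)})\neq0$. Extend them continuously to null momenta at nearby points.

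Start from a nearby point with ${\rm Re}\,z>0$ and momentum $p^{(j)}$. Since $\dot z\ne0$, we can follow the geodesic along the path $z\to z+s$, with $0\le s\le \epsilon$ and $\epsilon$ small and fixed. The path stays in the half-neighborhood and ends in a compact subset of it, where $\tilde F_0$ is bounded. By (\ref{transport}), the change in $\tilde F_0$ along the path is at most a constant times
\begin{equation}
\int_0^{\epsilon}|z+s|^{-1/2}ds\le2\sqrt{\epsilon}.
\end{equation}
The $N$ values $\tilde F_0(p^{(j)})$ are thus uniformly bounded. So are the coefficients $f_i$, which proves the claim.

Now use the grazing geodesic (\ref{contact}), on which $z=\frac12\ddot z\lambda^2+O(\lambda^3)$. Let $\lambda\to0$ along a ray where $\ddot z\lambda^2>0$, so that ${\rm Re}\,z>0$. Since $\partial_yW=\frac12wz^{-1/2}+O(z^{1/2})$, equation (\ref{transport}) becomes
\begin{equation}
\dot{\tilde F}_0=\frac{\beta}{\lambda}\,\frac{\partial P}{\partial K}+O(1),\qquad \beta\neq0 .
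\end{equation}
Thus $\tilde F_0$ diverges logarithmically unless $\partial P/\partial K=0$ on this geodesic. The grazing geodesics fill an open set of $(E,L,K)$, so $P$ is independent of $K$.

It follows that $\tilde F=(F-P(E,L))/H$ is itself a Killing tensor of the form (\ref{form}), with rank lower by two. By induction, every Killing tensor of the form (\ref{form}) is a polynomial in $E,L,H$. In particular $Q=0$.

\subsection{Dependence on $t$ and $\phi$}\label{noninv}

The commuting operators $\partial_t$ and $\partial_\phi$ act on the finite-dimensional space of complex Killing tensors of a given rank. Let $F$ be a joint eigenvector. The isometry $(t,\phi)\to(-t,-\phi)$ maps it to a Killing tensor with the opposite eigenvalues. The product of the two is invariant, so it equals $\prod_jQ_j(E,L,H)$ for some irreducible polynomials $Q_j$.

At a generic spacetime point each $Q_j(E,L,H)$ is also irreducible as a polynomial in the momenta. To see this, note that the fibers of $p\mapsto(E,L,H)$ are the conics $Xp_x^2+Sp_y^2={\rm const}$. They are smooth and irreducible except over the surface where the constant vanishes. That surface moves with the spacetime point, so generically it is none of the surfaces $Q_j=0$.

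By unique factorization, $F$ is locally a function on spacetime times a product of some of the $Q_j$. The function is conserved along all geodesics, so it is constant. Hence all joint eigenvalues vanish.

Since $\phi$ is periodic, $\partial_\phi$ is diagonalizable and so acts as zero. The operator $\partial_t$ is nilpotent. If it were nonzero, some $F$ would have $\partial_tF\ne0$ and $\partial_t^2F=0$. This $F$ would be of the form (\ref{form}) with $Q\neq0$, which we have excluded.

\subsection{Summary of Killing Tensor Results}

When $\Delta$ is not a square, the algebra of Killing tensors is generated by $E$, $L$ and $H$. Separation of the geodesic Hamilton-Jacobi equation for all masses would give four independent integrals of degree at most two. It is therefore impossible in any system of spacetime coordinates.

There is also a quantum statement. The principal symbol of a differential operator that commutes with $\Box$ is a Killing tensor. By induction on the order, every such operator is a polynomial in $\partial_t$, $\partial_\phi$ and $\Box$.

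\section{Four-Charge and Kaluza-Klein Black Holes}\label{examples}

We finish with the two asymptotically flat families studied in \cite{KL}, using the expressions for $\A$, $\V$ and $\Delta$ given there. Both have a horizon of nonzero area and a nonsingular exterior. In both, $\A=\A_0+\A_1x$ with $\A_0,\A_1>0$. Since $X\le x^2$, the last condition in (\ref{regular}) holds whenever $\V+\A_1^2>0$.

For the four-charge black holes take $\delta_I\ge0$ and write $\sigma_I=\sinh^2\delta_I$. Then
\begin{equation}
\V+\A_1^2=r^2+y^2+2mr\Big(1+\sum_I\sigma_I\Big)+4m^2\Big(1+\sum_I\sigma_I+\sum_{I<J}\sigma_I\sigma_J\Big)>0 .
\end{equation}
On the equator $\Delta=\prod_I(r+2m\sigma_I)$. This is a square only if the $\delta_I$ are equal in pairs, and in that case (\ref{square}) holds \cite{KL}. A rotating four-charge black hole thus has an irreducible Killing tensor, of any rank, if and only if its charges are equal in pairs.

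The Kaluza-Klein black holes have parameters $p,q\ge2m$. Let $\rho=\sqrt{(p^2-4m^2)(q^2-4m^2)}$. Then
\begin{equation}
\V+\A_1^2=x^2+y^2+(p+q)x+m^2+\frac32pq+\frac{p-q}{p+q}\,\frac{\rho\,y}{2m}>0 ,
\end{equation}
because $\rho\le pq$ and $|y|\le m$. The conformal factor is a product $\Delta={\cal H}_1{\cal H}_2$ of two quadratics with leading terms $x^2+y^2$. Neither has a repeated factor, so $\Delta$ is a square only if they coincide. Their difference is
\begin{equation}
{\cal H}_1-{\cal H}_2=(p-q)\left[r+\frac{(p-2m)(q-2m)}{2(p+q)}\right]-\frac{\rho\,y}{2m}.
\end{equation}
For $a\neq0$ this vanishes only when $p=q=2m$, which is Kerr. Hence no charged rotating Kaluza-Klein black hole has an irreducible Killing tensor. This includes the case $p=q>2m$, which is listed as an exception in \cite{KL}; the last term shows that the exception requires $a=0$. By Section \ref{charged}, all of these black holes nevertheless have a Carter constant for the massive particles that carry momentum around the fifth dimension.

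\end{document}
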